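# An elementary proof of Ebenfelt's theorem on obstruction flat domains with transverse symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebenfelt proved that a smoothly bounded strictly pseudoconvex domain in $\mathbb C^2$ with transverse symmetry and vanishing obstruction function has locally spherical boundary. We deduce this directly from the Monge–Ampère equation, using one change of variable, the maximum principle and an explicit map to the sphere. No theory of CR curvature is used. We also show that the domain is biholomorphic to the ball, with no topological hypothesis.

## 1. Introduction

Let $D\subset\mathbb C^2$ be a bounded strictly pseudoconvex domain with smooth boundary $M$. By Hartogs' theorem, $M$ is connected. The *Cheng–Yau solution* [CY] is the unique $u>0$ on $D$ such that $-\log u$ is the potential of a complete Kähler metric and
$$
J(u):=\det\begin{pmatrix}u&u_{\bar z_k}\\ u_{z_j}&u_{z_j\bar z_k}\end{pmatrix}=1,\qquad u|_M=0 .
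$$
It has an expansion $u\sim\rho\sum_{k\ge0}\eta_k(\rho^3\log\rho)^k$, where $\rho$ is a Fefferman defining function [LM]. The *obstruction function* is $b\eta_1=\eta_1|_M$.

We regard vector fields as $\mathbb C^2$-valued functions. The domain has *transverse symmetry* if there is a smooth vector field $X$ on $\overline D$, holomorphic in $D$, such that $X$ is tangent to $M$ and $iX$ is transverse to $M$. Equivalently, $X$ generates a one-parameter group of biholomorphisms of $\overline D$ and is transverse to the complex tangent spaces of $M$.

**Theorem.** *If $D$ has transverse symmetry, the following are equivalent.*

1. *$b\eta_1=0$ on $M$.*
2. *$M$ is locally spherical.*
3. *$D$ is biholomorphic to the unit ball $\mathbb B^2$.*

### Previous work

Ebenfelt [E, Theorem 1.1] proved (1)⇔(2), and the equivalence with (3) when $D$ is simply connected. This extended results of Boichu–Cœuré and Nakazawa on Reinhardt domains. He constructs an invariant on Cartan's eight-dimensional bundle and identifies it with a multiple of $b\eta_1$ through Graham's classification of weight three invariants of the Chern–Moser normal form [G2]. He then expresses it by Tanaka–Webster curvature and integrates by parts. Cartan's sphericity criterion and the Chern–Ji theorem [CJ] finish the proof.

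Curry and Ebenfelt [CE1, CE2] weakened the symmetry hypothesis using tractor calculus. The shortest earlier route to (1)⇒(2) that I know combines their formula
$$
b\eta_1=\tfrac1{12}\left(\nabla^1\nabla^1Q_{11}-iA^{11}Q_{11}\right)
$$
with the Cheng–Lee formula for Cartan's tensor $Q_{11}$, an integration by parts, and Cartan's criterion. The work there lies in the quoted results. In particular, the displayed formula again rests on Graham's normal form results; see [CE1, §3].

### What is new

The contribution is the proof. It needs no Cartan connection or sphericity criterion, no normal form or classification of invariants, and no pseudohermitian or tractor calculus. The main implication (1)⇒(2) occupies §§2–5. Apart from textbook material, it uses only two basic properties of $u$, whose analogues hold in every dimension.

**(A) Transformation rule** [F2, CY]. If $\Psi$ is biholomorphic and $v\circ\Psi=|\det\Psi'|^{2/3}u$, then $J(v)\circ\Psi=J(u)$. By uniqueness, biholomorphisms of domains transform Cheng–Yau solutions by this rule.

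**(B) Meaning of the obstruction** [LM, G1]. We have $b\eta_1\equiv0$ if and only if $u\in C^\infty(\overline D)$.

In §6 we observe that $M$ is automatically simply connected. This removes both the topological hypothesis and the need for the Chern–Ji theorem.

Some ideas are borrowed. Using the moment map as a coordinate to reach a Toda-type equation goes back to LeBrun [L] and Pedersen–Poon [PP]. The equation in Lemma 1 appears in [EXX, §4], where it is deduced from the CR curvature formulas. The cubic in Lemma 2 is familiar from Calabi's extremal metrics [C]. Spherical hypersurfaces with transverse symmetry are described explicitly in [ES]. No result of these papers is used.

## 2. Adapted coordinates

Replacing $X$ by $-X$ if necessary, assume that $Y=-iX$ points into $D$ along $M$. Its flow $\Phi_t$, $t>0$, embeds $\overline D$ smoothly in $D$, is holomorphic on $D$, and preserves $X$. By (A) and (B), replacing $D$ by $\Phi_1(D)$ does not affect (1)–(3). So we may assume that $X$ is holomorphic in a neighbourhood of $\overline D$.

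Near any point of $M$, choose holomorphic coordinates $(z,w)$ in which $Y=(0,1)$. The flow of $X$ is then translation in $\operatorname{Im}w$. Hence, locally,
$$
D=\{s>F(z)\},\qquad s:=w+\bar w,
$$
with $F$ smooth and real. Strict pseudoconvexity says that $h:=F_{z\bar z}>0$.

Two such charts differ locally by a map $(z,w)\mapsto(a(z),w+b(z))$. This changes $F$ by a harmonic function, so the metric $h|dz|^2$ is independent of the chart. A real function $f$ on $M$ is *invariant* if $Xf=0$, that is, if locally it depends on $z$ alone. For such $f$, the formulas
$$
\Delta f=\frac{f_{z\bar z}}h,\qquad |\nabla f|^2=\frac{|f_z|^2}h,\qquad \kappa=\frac{(\log h)_{z\bar z}}{2h}
$$
define invariant functions on all of $M$. The Gauss curvature of $h|dz|^2$ is $-4\kappa$.

Since $M$ is compact and connected, the strong maximum principle for subharmonic functions of $z$ gives:

**(MP)** *An invariant function $f$ on $M$ with $\Delta f\ge0$ is constant.*

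## 3. The Monge–Ampère equation

**Lemma 1.** *If $u\in C^\infty(\overline D)$, then $\Delta(\Delta\kappa-\kappa^2)=0$.*

*Proof.* Transform $u$ to an adapted chart by (A), and call the result $v$. The flow of $X$ consists of automorphisms of $D$, which are translations in the chart. By (A), $v$ therefore depends only on $(z,s)$. On $M$ we have $v=0$ and $J(v)=1$, so $dv\ne0$, and thus $v_s>0$. Put
$$
x=\frac v{v_s},\qquad P=v_s^{-3},\qquad \chi=s+\frac x3\log P .
$$
On $M$ we have $x=0$ and $\partial x/\partial s=1$. So we may use $(z,x)$ in place of $(z,s)$, and $s,P,\chi$ are smooth functions of $(z,x)$ up to $x=0$. Subscripts on $s,P,\chi$ will denote derivatives in the variables $(z,x)$. Subscripts on $v$ and on $\phi:=\log v$ denote derivatives in the variables $(z,s)$.

For $x>0$ we have
$$
J(v)=v^3\left(\phi_{z\bar z}\phi_{ss}-|\phi_{zs}|^2\right),\qquad \phi_s=\frac1x .
$$
Differentiating the second equation gives
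$$
\phi_{ss}\,s_{\bar z}=-\phi_{s\bar z},\qquad \phi_{ss}\,s_x=-x^{-2}.
$$
Now $\chi=s-x\phi+x\log x$. Since $x\phi_s=1$, the derivatives of $s$ cancel when we differentiate this expression, leaving
$$
\chi_z=-x\phi_z,\qquad \chi_x=1+\tfrac13\log P. \tag{3.1}
$$
Comparing the second formula with the definition of $\chi$ gives $Ps_x=P-\frac13xP_x$. As $P=x^3/v^3$, the first formula gives
$$
\chi_{z\bar z}=-x\left(\phi_{z\bar z}+\phi_{zs}s_{\bar z}\right)=-\frac{xJ(v)}{v^3\phi_{ss}}=J(v)Ps_x=J(v)\left(P-\tfrac13xP_x\right). \tag{3.2}
$$

Now use $J(v)=1$. At $x=0$ we have $\chi=F$, so $P=h$ there. Eliminating $\chi$ between (3.1) and (3.2) yields
$$
(\log P)_{z\bar z}=2P_x-xP_{xx}. \tag{3.3}
$$
Insert the Taylor expansion $P=h(1+a_1x+a_2x^2+a_3x^3+\cdots)$ and divide by $h$. The $x^2$ terms on the right cancel, so
$$
2\kappa+(\Delta a_1)\,x+\Delta\!\left(a_2-\tfrac12a_1^2\right)x^2=2a_1+2a_2x+O(x^3).
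$$
Hence $a_1=\kappa$, $a_2=\frac12\Delta\kappa$, and $\Delta(\Delta\kappa-\kappa^2)=0$. ∎

## 4. The maximum principle

**Lemma 2.** *If $\Delta(\Delta\kappa-\kappa^2)=0$ on $M$, there is a real cubic $p(t)=\frac13t^3+ct+d$ such that*
$$
\Delta\kappa=p'(\kappa),\qquad |\nabla\kappa|^2=p(\kappa),\qquad \kappa_{zz}=(\log h)_z\kappa_z . \tag{4.1}
$$

*Proof.* By (MP), $\Delta\kappa=\kappa^2+c$ for a constant $c$. In a chart, put $\xi=\kappa_z/h$ and $q=h\xi_z=\kappa_{zz}-(\log h)_z\kappa_z$. Then
$$
q_{\bar z}=(h\Delta\kappa)_z-2h\kappa\kappa_z-h_z\Delta\kappa=h(\Delta\kappa-\kappa^2)_z=0 .
$$
The invariant function $E=|\nabla\kappa|^2-\frac13\kappa^3-c\kappa$ therefore satisfies
$$
E_z=\xi_z\kappa_{\bar z}+\kappa_z(\Delta\kappa-\kappa^2-c)=q\bar\xi,\qquad E_{z\bar z}=|q|^2/h\ge0 .
$$
By (MP), $E$ is a constant $d$, and so $q=0$. ∎

## 5. The map to the sphere

**Lemma 3.** *If (4.1) holds on $M$, then $M$ is locally spherical.*

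*Proof.* Suppose first that $\kappa$ is constant. A metric of constant curvature is locally standard, so we can choose $z$ with $h=(1-\kappa|z|^2)^{-2}$. After adding a holomorphic function of $z$ to $w$, we have $F=-\kappa^{-1}\log(1-\kappa|z|^2)$, or $F=|z|^2$ if $\kappa=0$. Thus $M$ is locally one of the quadrics
$$
|\zeta|^2+\kappa|z|^2=1\quad(\zeta=e^{-\kappa w}),\qquad\text{or}\qquad w+\bar w=|z|^2 .
$$
Each is projectively equivalent to the sphere.

Now suppose that $r_1=\min\kappa<r_2=\max\kappa$. By (4.1), $r_1$ and $r_2$ are roots of $p$, and $p\ge0$ between them. So the third root satisfies $r_3\ge r_2$. If $r_3=r_2$, then $|\nabla\kappa|\le C(r_2-\kappa)$, and Gronwall's inequality along paths from a maximum point gives $\kappa\equiv r_2$. Hence $r_1<r_2<r_3$.

Define $\lambda_j=(r_3-r_j)/3>0$ for $j=1,2$, and
$$
\alpha_1=\frac{(r_3-r_2)(\kappa-r_1)}{(r_2-r_1)(r_3-\kappa)},\qquad
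\alpha_2=\frac{(r_3-r_1)(r_2-\kappa)}{(r_2-r_1)(r_3-\kappa)} .
$$
These functions are smooth and nonnegative, and $\alpha_1+\alpha_2=1$.

For a root $r$ of $p$ we have $p(t)/(t-r)=\frac13(t^2+rt)+\text{const}$. So, where $\kappa\neq r$, (4.1) gives
$$
\Delta\log|\kappa-r|=\frac{p'(\kappa)}{\kappa-r}-\frac{p(\kappa)}{(\kappa-r)^2}=\frac{2\kappa+r}3 .
$$
Thus $\Delta\log\alpha_j=-\lambda_j$. Since $\Delta F=1$, the function $\log\alpha_j+\lambda_jF$ is harmonic where $\alpha_j>0$. Locally, then,
$$
\alpha_je^{\lambda_jF}=|f_j(z)|^2\quad\text{with } f_j \text{ holomorphic.} \tag{5.1}
$$
This also holds near a zero $z_0$ of $\alpha_j$. Indeed, at $z_0$, (4.1) gives $\kappa_z=\kappa_{zz}=0$ and $\kappa_{z\bar z}=hp'(r_j)\ne0$. So $\alpha_j$ is comparable to $|z-z_0|^2$, and the harmonic function $\log\alpha_j+\lambda_jF-\log|z-z_0|^2$ has a removable singularity.

By (5.1), the holomorphic map
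$$
G(z,w)=\left(f_1(z)e^{-\lambda_1w},\ f_2(z)e^{-\lambda_2w}\right)
$$
satisfies
$$
|G|^2=\alpha_1e^{-\lambda_1(s-F)}+\alpha_2e^{-\lambda_2(s-F)} .
$$
So $|G|^2-1$ vanishes on $M$ and has negative $s$-derivative. It is therefore a local defining function for $D$. At a point of $M$, a nonzero vector in $\ker dG$ would be a complex tangent vector on which the Levi form vanishes, contradicting strict pseudoconvexity. Hence $G$ is a local biholomorphism taking $M$ into the unit sphere. ∎

Property (B) and Lemmas 1–3 prove **(1)⇒(2)**.

## 6. The remaining implications

Here we use four classical theorems.

- *Earle–Hamilton* [EH]. The iterates of a holomorphic self-map of a bounded domain with relatively compact image converge locally uniformly to a fixed point.
- *Poincaré–Alexander* [A]. A smooth CR diffeomorphism between connected open subsets of $S^3$ is the restriction of an automorphism of $\mathbb B^2$.
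- *Hartogs–Bochner.* A smooth CR function on the connected smooth boundary of a bounded domain in $\mathbb C^2$ extends holomorphically to the domain, smoothly up to the boundary.
- *Fefferman* [F1]. A biholomorphism between smoothly bounded strictly pseudoconvex domains extends to a diffeomorphism of their closures.

**(2)⇒(3).** Let $\Phi_t$ be the inward flow of §2. By Earle–Hamilton applied to $\Phi_1$, the decreasing compact sets $\Phi_t(\overline D)$ shrink to a point $o\in D$, which is fixed by the flow. In particular, $\overline D$ is contractible.

Any other point lies outside some $\Phi_t(\overline D)$, so its backward trajectory reaches $M$, and does so transversally. Hence $(m,t)\mapsto\Phi_t(m)$ identifies $M\times[0,\infty)$ with $\overline D\setminus\{o\}$. Removing an interior point from a 4-manifold does not change its fundamental group. So $M$ is simply connected.

The rest is the usual monodromy argument (cf. [BS]). By Poincaré–Alexander, a local CR equivalence with the sphere continues to a local CR diffeomorphism $G:M\to S^3$. Since $M$ is compact, $G$ is a covering, and hence a diffeomorphism. By Hartogs–Bochner, $G$ and $H=G^{-1}$ extend holomorphically to $D$ and $\mathbb B^2$. The maximum principle gives $G(D)\subset\mathbb B^2$ and $H\circ G=\mathrm{id}$. Thus $G:D\to\mathbb B^2$ is injective and proper, so it is biholomorphic.

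**(3)⇒(1).** Let $G:D\to\mathbb B^2$ be biholomorphic. By (A),
$$
u=|\det G'|^{-2/3}\left(1-|G|^2\right).
$$
This is smooth on $\overline D$ by Fefferman's theorem, so $b\eta_1=0$ by (B). The Theorem is proved. ∎

**Remark (the exact obstruction).** The computation in §3 also evaluates $b\eta_1$ for any strictly pseudoconvex hypersurface $s=F(z)$. Fefferman's algorithm [F2], applied to $s-F$, produces a smooth defining function $v(z,s)$ with $J(v)=1+4(b\eta_1)v^3+O(v^4)$; see [G1, (4.11)]. By (3.2), the right side of (3.3) then acquires the term $36(b\eta_1)x^2+O(x^3)$. Therefore
$$
b\eta_1=\frac h{72}\,\Delta(\Delta\kappa-\kappa^2).
$$
As a check, $F=|z|^2+A|z|^8$ gives $\kappa=72A|z|^4+O(|z|^{10})$ and $b\eta_1(0)=4A$. This agrees with Graham's formula $b\eta_1=4A^0_{44}$ [G2].

## References

[A] H. Alexander, *Holomorphic mappings from the ball and polydisc*, Math. Ann. 209 (1974), 249–256.

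[BS] D. Burns and S. Shnider, *Spherical hypersurfaces in complex manifolds*, Invent. Math. 33 (1976), 223–246.

[C] E. Calabi, *Extremal Kähler metrics*, in Seminar on Differential Geometry, Ann. of Math. Stud. 102 (1982), 259–290.

[CE1] S. N. Curry and P. Ebenfelt, *Bounded strictly pseudoconvex domains in $\mathbb C^2$ with obstruction flat boundary*, Amer. J. Math. 143 (2021); arXiv:1803.09053.

[CE2] S. N. Curry and P. Ebenfelt, *Bounded strictly pseudoconvex domains in $\mathbb C^2$ with obstruction flat boundary II*, Adv. Math. 352 (2019); arXiv:1810.05362.

[CJ] S.-S. Chern and S. Ji, *On the Riemann mapping theorem*, Ann. of Math. 144 (1996), 421–439.

[CY] S.-Y. Cheng and S.-T. Yau, *On the existence of a complete Kähler metric on non-compact complex manifolds and the regularity of Fefferman's equation*, Comm. Pure Appl. Math. 33 (1980), 507–544.

[E] P. Ebenfelt, *The log term in the Bergman and Szegő kernels in strictly pseudoconvex domains in $\mathbb C^2$*, Doc. Math. 23 (2018). Numbering refers to the 2016 preprint.

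[EH] C. J. Earle and R. S. Hamilton, *A fixed point theorem for holomorphic mappings*, Proc. Sympos. Pure Math. 16 (1970), 61–65.

[ES] V. Ezhov and G. Schmalz, *Explicit description of spherical rigid hypersurfaces in $\mathbb C^2$*, Complex Anal. Synerg. 1 (2015), Paper No. 2.

[EXX] P. Ebenfelt, M. Xiao and H. Xu, *On the analytic and geometric aspects of obstruction flatness*, arXiv:2212.04034.

[F1] C. Fefferman, *The Bergman kernel and biholomorphic mappings of pseudoconvex domains*, Invent. Math. 26 (1974), 1–65.

[F2] C. Fefferman, *Monge–Ampère equations, the Bergman kernel, and geometry of pseudoconvex domains*, Ann. of Math. 103 (1976), 395–416.

[G1] C. R. Graham, *Higher asymptotics of the complex Monge–Ampère equation*, Compositio Math. 64 (1987), 133–155.

[G2] C. R. Graham, *Scalar boundary invariants and the Bergman kernel*, in Complex Analysis II, Lecture Notes in Math. 1276 (1987), 108–135.

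[L] C. LeBrun, *Explicit self-dual metrics on $\mathbb{CP}_2\#\cdots\#\mathbb{CP}_2$*, J. Differential Geom. 34 (1991), 223–253.

[LM] J. M. Lee and R. Melrose, *Boundary behaviour of the complex Monge–Ampère equation*, Acta Math. 148 (1982), 159–192.

[PP] H. Pedersen and Y. S. Poon, *Hamiltonian constructions of Kähler–Einstein metrics and Kähler metrics of constant scalar curvature*, Comm. Math. Phys. 136 (1991), 309–326.
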